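\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\low}{\leq_L}
\newcommand{\ai}{\underline{\alpha}}
\newcommand{\aii}{\overline{\alpha}}
\newcommand{\gd}{\gamma^\dagger}
\newcommand{\BB}{\mathcal{B}}

\title{The tangential cone condition for electrical impedance tomography without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the tangential cone condition for electrical impedance tomography on full balls of explicit Hilbert spaces that contain all polynomials. One space of entire functions works for every bounded measurable background, every Lipschitz domain, and data on any open part of the boundary, in every dimension $n\geq2$. For complete data, a domain in the unit ball, and a background with analytic logarithm, it suffices that the Taylor series converge on a ball of radius $R>1$. We give counterexamples for $R<1$, and for every finite $R$ when the data are local. We also show that Kindermann's sufficient criterion is necessary for interior perturbations of Lipschitz conductivities.
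\end{abstract}

\section{Introduction}
In electrical impedance tomography one seeks the conductivity of a body from voltages and currents on its surface. In the formulation of Calder\'on \cite{Ca}, the body is a bounded Lipschitz domain $\Omega\subset\R^n$, $n\geq 2$, and the potential $u=u_{\gamma,f}$ solves
\begin{equation}\label{pde}
\div(\gamma\nabla u)=0\quad\text{in }\Omega,\qquad u=f\quad\text{on }\partial\Omega .
\end{equation}
With $\Lambda_\gamma$ the Dirichlet-to-Neumann operator, the task is to invert the map $F(\gamma):=\Lambda_\gamma-\Lambda_1$ on
\[ D(F):=\{\gamma\in L^\infty(\Omega)\,|\,\ai\leq\gamma\leq\aii\},\qquad 0<\ai<1<\aii . \]

The standard convergence theory for the Landweber iteration \cite{HNS,KNS} rests on the strong tangential cone condition
\begin{equation}\label{stc}
\|F(\tilde x)-F(x)-F'[x](\tilde x-x)\|_Y\leq\eta\|F(\tilde x)-F(x)\|_Y ,\tag{stc}
\end{equation}
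which is needed with $\eta<\frac12$ for \emph{all} pairs $x,\tilde x$ in a ball of a Hilbert space. Its weak form \cite{Sc} asks for some $\eta<1$ with
\begin{equation}\label{wtc}
\big(F(\tilde x)-F(x)-F'[x](\tilde x-x),F(\tilde x)-F(x)\big)_Y\leq\eta\|F(\tilde x)-F(x)\|_Y^2 .\tag{wtc}
\end{equation}

For finitely many unknowns, \eqref{stc} follows from Lipschitz stability; see Lechleiter and Rieder \cite{LR} and de Hoop, Qiu and Scherzer \cite{HQS}. In infinite dimensions, Kindermann \cite{Ki} proved that a pair $\gamma,\gd$ satisfies \eqref{stc} if
\begin{equation}\label{crit}
\|F'[\gd]\big((\gamma-\gd)^2\big)\|_Y\leq\theta\,\|F'[\gd](\gamma-\gd)\|_Y
\end{equation}
with a small $\theta$. He verified \eqref{crit} for small differences that have one sign, or a strongly dominant sign, or that satisfy a source condition depending on $\gd$. These results concern special pairs, and they do not provide an infinite-dimensional ball on which \eqref{stc} holds.

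In this article we provide such balls. The main result, Theorem~\ref{th:rough}, gives an explicit Hilbert space $X_\infty$, dense in $C(\overline\Omega)$, such that
\[ \|F(\gamma)-F(\gd)-F'[\gd](\gamma-\gd)\|_Y\leq C\|\gamma-\gd\|_{X_\infty}\|F(\gamma)-F(\gd)\|_Y \]
whenever $\gamma,\gd\in D(F)$ and $\gamma-\gd\in X_\infty$. No sign or smallness condition is imposed, $\gd$ is only measurable, and the data may be local. The difference may also carry a measurable factor that is bounded above and away from zero.

For complete data and suitable analytic backgrounds on a domain in the unit ball, Theorem~\ref{th:an} replaces $X_\infty$ by the much larger spaces $X_R$ of Taylor series converging on a ball of radius $R>1$. It also covers measurable $\gamma$ lying pointwise between $\gd$ and $\gd+g$, where $g\in X_R$ is small and may change sign. The monotone case of \cite{Ki} corresponds to constant $g$. Theorem~\ref{th:sharp} shows that the threshold $R=1$ for this statement is exact, and that no fixed $X_R$ can replace $X_\infty$ in the first result. Finally, for interior perturbations of Lipschitz conductivities, \eqref{crit} turns out to be necessary (Corollary~\ref{co:nec}).

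The proofs go through H\"older estimates, whose role for the Landweber iteration was pointed out in \cite{HQS}. The closest infinite-dimensional estimates known to us are the following. Garde and Hyv\"onen \cite{GH} prove Lipschitz stability for the planar linearized problem at a constant conductivity on certain proper closed subspaces of $L^2$. Liimatainen, Trad and Salo \cite{LTS} prove H\"older stability of low Fourier modes of potentials, for $n\geq3$, when the Fourier coefficients of the difference decay superexponentially. Qualitative density of products of solutions in analytic backgrounds is studied in \cite{BLU}.

\section{Setting and operator estimates}
We write $\|.\|_\infty$ and $\|.\|_2$ for the norms of $L^\infty(\Omega)$ and $L^2(\Omega)$, and $\low$ for the L\"owner order. Balls are denoted by $B_r(x)$, with $B_r=B_r(0)$, and $S$ is the unit sphere with normalized measure. Recall that
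\[ \langle\Lambda_\gamma f,f\rangle=\int_\Omega\gamma|\nabla u_{\gamma,f}|^2dx,\qquad
\langle (F'[\gamma]h)f,\tilde f\rangle=\int_\Omega h\,\nabla u_{\gamma,f}\cdot\nabla u_{\gamma,\tilde f}\,dx . \]
The following assumption is in force throughout.

\begin{assumption}\label{ass}
The Dirichlet data form a Hilbert space $V_D$ that is continuously embedded in $H^{1/2}(\partial\Omega)$. There are an open set $U\subset\R^n$ meeting $\partial\Omega$ and an integer $s$ such that the trace of every $\phi\in C_c^\infty(U)$ lies in $V_D$ and has norm at most $C\|\phi\|_{C^s}$. The space $Y$ of operators $V_D\to V_D'$ carries either the operator norm or, if the embedding is Hilbert--Schmidt, the Hilbert--Schmidt norm.
\end{assumption}

The data are called \emph{complete} if $U\supset\partial\Omega$. The Hilbert--Schmidt case occurs, for instance, for the traces of $H_0^s(U)$ with $U$ a ball and $s>\frac n2+1$. Then $\|A\|_Y^2=\sum_{i,j}|\langle Af_i,f_j\rangle|^2$ with a square summable orthogonal system $(f_i)$ in $H^{1/2}(\partial\Omega)$, which is a norm of the type used in \cite{Ki}. In both cases
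\[ |\langle Af,\tilde f\rangle|\leq\|A\|_Y\|f\|_{V_D}\|\tilde f\|_{V_D},\qquad \|A\|_Y\leq C\|A\|_{L(H^{1/2},H^{-1/2})}, \]
and $0\low A\low A'$ implies $\|A\|_Y\leq\|A'\|_Y$. In particular $\|F'[\gamma]h\|_Y\leq C\|h\|_\infty$. Constants may always depend on $\Omega,\ai,\aii$ and the objects in Assumption~\ref{ass}.

For a series $g=\sum_{m\geq0}g_m$ of real homogeneous polynomials $g_m$ of degree $m$, we set
\[ \|g\|_{X_R}^2:=\sum_m R^{2m}\|g_m\|_{L^2(S)}^2,\qquad
\|g\|_{X_\infty}^2:=\sum_m e^{2m^2\log^2(m+2)}\|g_m\|_{L^2(S)}^2 . \]
These norms define Hilbert spaces. Since $\|g_m\|_{L^\infty(S)}\leq(m+1)^{n/2}\|g_m\|_{L^2(S)}$, the series converge locally uniformly on $B_R$ and on $\R^n$, respectively. We also use the following standard consequence of the Chebyshev and Cauchy inequalities: for polynomials of degree at most $N\geq1$, the $L^2$- and $L^\infty$-norms on fixed balls and the largest Taylor coefficient at any point of $\overline\Omega$ are comparable up to factors $C^N$.

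We denote the Taylor remainder by
\[ B(\gamma,\gd):=F(\gamma)-F(\gd)-F'[\gamma](\gamma-\gd), \]
and let $\BB(\gamma,\gd)$ be the larger of $\|B(\gamma,\gd)\|_Y$ and $\|B(\gd,\gamma)\|_Y$. We say that a pair satisfies \eqref{stc} if it does so in both orders, that is, if $\BB(\gamma,\gd)\leq\eta\|F(\gamma)-F(\gd)\|_Y$. The first lemma is essentially \cite[Theorems 1 and 5]{Ki}; the order inequalities go back to \cite{KSS,Ik}.

\begin{lemma}\label{le:rem}
Let $\gamma,\gd\in D(F)$, $h=\gamma-\gd$, and $C_0=\aii/\ai^2$. The norms of $B(\gamma,\gd)$ and $B(\gd,\gamma)$ agree up to a factor $\aii/\ai$, and
\begin{equation}\label{rem}
0\low B(\gd,\gamma)\low F'[\gd]\big(\tfrac{h^2}{\gamma}\big),\qquad \BB(\gamma,\gd)\leq C_0\|F'[\gd](h^2)\|_Y .
\end{equation}
If \eqref{crit} holds with $C_0\theta\leq\frac12$, then the pair satisfies \eqref{stc} with $\eta=2C_0\theta$.
\end{lemma}
\begin{proof}
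Let $w=u_{\gamma,f}-u_{\gd,f}\in H_0^1(\Omega)$. Then
\[ \langle B(\gd,\gamma)f,f\rangle=\int_\Omega\gamma\big(|\nabla u_{\gd,f}|^2-|\nabla u_{\gamma,f}|^2\big)=\int_\Omega\gamma|\nabla w|^2 , \]
and likewise $\langle B(\gamma,\gd)f,f\rangle=\int_\Omega\gd|\nabla w|^2$. Moreover,
\begin{equation}\label{weq}
\int_\Omega\gamma\nabla w\cdot\nabla\phi=-\int_\Omega h\nabla u_{\gd,f}\cdot\nabla\phi\qquad\forall\phi\in H_0^1(\Omega).
\end{equation}
Taking $\phi=w$ and using the Cauchy--Schwarz inequality gives \eqref{rem}. Under \eqref{crit} with $C_0\theta\leq\frac12$ we get $\|F'[\gd]h\|_Y\leq2\|F(\gamma)-F(\gd)\|_Y$, and the last claim follows.
\end{proof}

Suppose that a set $D\subset\Omega$ satisfies
\begin{equation}\label{grad}
\|\nabla u_{\gd,f}\|_{L^\infty(D)}\leq C_D\|f\|_{V_D}\qquad\forall f\in V_D.
\end{equation}
For Lipschitz $\gd$ this is true for every $D\Subset\Omega$. It is also true for $D=\Omega$ if, in addition, $\partial\Omega$ is smooth and $V_D$ embeds in $C^2(\partial\Omega)$. The forms $\nabla u_{\gd,f}(x)\cdot\nabla u_{\gd,\tilde f}(x)$, $x\in D$, are then uniformly bounded and of rank at most $n$. Hence
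\begin{equation}\label{l1}
\|F'[\gd](h^2)\|_Y\leq nC_D^2\|h\|_2^2\qquad\text{if }h=0\text{ outside }D .
\end{equation}
We now reverse the norm estimate in \eqref{rem}, by an argument in the spirit of Ne\v{c}as' inequality.

\begin{theorem}\label{th:two}
Let $\gd\in D(F)$ be Lipschitz and $D\Subset\Omega$. For all $\gamma\in D(F)$ such that $h=\gamma-\gd$ vanishes outside $D$, the quantities
\[ \|B(\gamma,\gd)\|_Y,\qquad\|B(\gd,\gamma)\|_Y,\qquad\|F'[\gd](h^2)\|_Y,\qquad\|h\|_2^2 \]
are comparable, with constants independent of $\gamma$.
\end{theorem}
\begin{proof}
We use the Runge property (see \cite{RS}): a solution of $\div(\gd\nabla u)=0$ in a ball compactly contained in $\Omega$ is an $L^2$-limit of solutions in $\Omega$ whose data are supported in a prescribed open part of $\partial\Omega$. By density, the data can be taken to be traces of functions in $C_c^\infty(U)$. By interior regularity, the gradients converge at the center. On a small ball, the solutions with boundary values $x_1,\dots,x_n$ have independent gradients at the center.

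Fix $\chi\in C_c^\infty(\Omega)$. By compactness there are finitely many $f_i\in V_D$ such that the fields $J_i=\gd\nabla u_{\gd,f_i}$ span $\R^n$ at each point of the support of $\chi$. They are divergence free and lie in $W^{1,p}_{\rm loc}$ for all $p<\infty$. For $\xi\in H^1(\Omega)^n$ put
\[ \phi_i=\chi\,J_i\cdot\Big(\sum_jJ_jJ_j^T\Big)^{-1}\xi . \]
Then $\phi_i\in H_0^1(\Omega)$, $\|\nabla\phi_i\|_2\leq C\|\xi\|_{H^1}$, and $\chi\xi=\sum\phi_iJ_i$. Thus $\div(\chi\xi)=\sum J_i\cdot\nabla\phi_i$, and \eqref{weq} gives
\begin{equation}\label{nec}
\Big|\int_\Omega\frac{h}{\gd}\div(\chi\xi)\,dx\Big|\leq C\|B(\gd,\gamma)\|_Y^{1/2}\|\xi\|_{H^1},
\end{equation}
whatever the support of $h$. Now let $\chi=1$ near $\overline D$, and let $\xi$ be the gradient of the Newtonian potential of $h/\gd$. Then $\div\xi=h/\gd$ and $\|\xi\|_{H^1}\leq C\|h\|_2$, so that $\|h\|_2^2\leq C\|B(\gd,\gamma)\|_Y$. Lemma~\ref{le:rem} and \eqref{l1} give the remaining inequalities.
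\end{proof}

Our next aim is a lower bound for $F'[\gamma]$ on polynomials that is uniform in $\gamma\in D(F)$. As in the boundary determination of Kohn and Vogelius \cite{KV}, we concentrate the energy of a solution where the perturbation has one sign. Fix $x_*\in\partial\Omega$ and $0<\varrho\leq1$ with $B_{2\varrho}(x_*)\subset U$, and put $d(x)=\operatorname{dist}(x,\partial\Omega)$. The combination of Caccioppoli's inequality with a dimension count in the next proof is taken from Bebendorf and Hackbusch \cite{BH}.

\begin{lemma}\label{le:loc}
There are $a\geq1$ and $N_0$ with the following property. For $\gamma\in D(F)$, $N\geq N_0$, $x_0\in\partial\Omega\cap B_\varrho(x_*)$, and $e^{-N^3}\leq r\leq1/N$, there is $f\in V_D$ with $\|f\|_{V_D}\leq(N/r)^a$ such that $u=u_{\gamma,f}$ satisfies $\|\nabla u\|_2=1$ and
\[ \int_{\Omega\setminus B_{2^jr}(x_0)}|\nabla u|^2\leq4^{-Nj}\quad(j=1,2,\dots),\qquad\int_{\{d<rN^{-a}\}}|\nabla u|^2\leq\frac14 . \]
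\end{lemma}
\begin{proof}
Let $J=N^{n+4}$ and $\ell=r/(8J)$. As $\partial\Omega$ is locally a Lipschitz graph, there are $y_i\in\partial\Omega$ with $|y_i-x_0|=4i\ell$ for $1\leq i\leq J$. Fix $\phi\in C_c^\infty(B_1)$ with $\phi=1$ on $B_{1/2}$. We look for $f$ as the trace of
\[ \Phi=\sum_{i=1}^Jc_i\,\phi\big((\cdot-y_i)/\ell\big)\in C_c^\infty(B_r(x_0)). \]
Extended by zero, $u$ is then an $H^1$-function outside $\overline{B_r(x_0)}$.

Let $t_i=2^{i/(2N)}r$ for $i\geq0$, and let $E_i$ be the integral of $|\nabla u|^2$ over $\Omega\setminus B_{t_i}(x_0)$. Cover the middle third of the annulus $t_i<|x-x_0|<t_{i+1}$ by grid cubes $Q$ of side $\epsilon(t_{i+1}-t_i)$. For small fixed $\epsilon$ they lie in the annulus, and there are at most $C_\epsilon N^{n-1}$ of them. If $u$ has mean zero on each cube, the inequalities of Caccioppoli and Poincar\'e give
\[ E_{i+1}\leq\frac{C}{(t_{i+1}-t_i)^2}\sum_Q\int_Qu^2\leq C\epsilon^2E_i\leq\tfrac12E_i , \]
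where the last step fixes $\epsilon$. At most $CN^4$ annuli meet $\Omega$. We have therefore imposed at most $CN^{n+3}<J$ linear conditions, and some $(c_i)\neq0$ satisfies all of them.

By the scaled trace inequality,
\[ \inf_{c\in\R}\int_{\partial\Omega\cap B_{2\ell}(y_i)}|f-c|^2\leq C\ell\|\nabla u\|_2^2 . \]
On this part of the boundary, $f$ takes each of the values $c_i$ and $0$ on a set of measure at least $\ell^{n-1}/C$. Hence $c_i^2\leq C\ell^{2-n}\|\nabla u\|_2^2$. We may thus normalize $\|\nabla u\|_2=1$. This gives the decay estimate and $\|f\|_{V_D}\leq C\ell^{1-n/2-s}$.

Finally, let $v=u-\Phi\in H_0^1(\Omega)$ and $\omega=(d+\tau)^{-\beta}$ with $\tau>0$. Since $|\nabla\omega|\leq\beta\omega/d$, Hardy's inequality yields
\[ \|v\nabla\omega\|_2\leq\beta\|\omega v/d\|_2\leq C\beta\big(\|\omega\nabla v\|_2+\|v\nabla\omega\|_2\big). \]
Testing \eqref{pde} with $\omega^2v$ gives
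\[ \ai\|\omega\nabla u\|_2\leq\aii\big(\|\omega\nabla\Phi\|_2+2\|v\nabla\omega\|_2\big). \]
For a small fixed $\beta\in(0,\frac12)$, these two estimates imply $\|\omega\nabla u\|_2\leq C\|\omega\nabla\Phi\|_2$. Let $\tau\to0$ and use $\int_{\Omega\cap B_\ell(y_i)}d^{-2\beta}\leq C\ell^{n-2\beta}$ to obtain $\int_\Omega d^{-2\beta}|\nabla u|^2\leq CJ\ell^{-2\beta}$. The integral of $|\nabla u|^2$ over $\{d<rN^{-a}\}$ is therefore at most $CJ(8JN^{-a})^{2\beta}$. All claims follow if $a$ and $N_0$ are large.
\end{proof}

A polynomial may vanish or change sign on $\partial\Omega$. The next lemma finds a boundary point and a scale at which it nevertheless has essentially one sign in $\Omega$.

\begin{lemma}\label{le:sign}
Let $a$ be as in Lemma~\ref{le:loc}, let $N$ be sufficiently large, and put $L=N^{a+1}$. Let $p$ be a real polynomial of degree at most $N$ with $\|p\|_\infty=1$. Then there are $x_0\in\partial\Omega\cap B_\varrho(x_*)$ and numbers $r,M\geq e^{-CN^2\log N}$ with $r\leq1/N$ such that, possibly after replacing $p$ by $-p$,
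\begin{align}
p&\geq M/2&&\text{in }\Omega\cap B_{Lr}(x_0)\cap\{d\geq rN^{-a}\},\label{s1}\\
p&\geq-4M/N&&\text{in }\Omega\cap B_{Lr}(x_0),\label{s2}\\
|p(x)|&\leq2MN^{aN}\big(|x-x_0|/r\big)^N&&\text{for }|x-x_0|\geq r.\label{s3}
\end{align}
\end{lemma}
\begin{proof}
\emph{Choice of the point and the scale.}
Let $\delta=1/(11N^2L^3)$ and $\psi(x)=\max\{\varrho-|x-x_*|,0\}$. Let $b_j(x)$ be the norm of the symmetric $j$-linear form $D^jp(x)/j!$. By a theorem of Banach \cite{Ba}, the norm of such a form is attained at a tuple $(e,\dots,e)$ with $|e|=1$. We have $C^{-N}\leq\max_jb_j\leq C^N$ on $\overline\Omega$. Put
\[ A_j=\max_{\partial\Omega}\psi^{j+1}b_j,\qquad0\leq j\leq N, \]
so that $\max_jA_j\geq C^{-N}$.

The smallest index maximizing $A_jt^j$ is monotone in $t>0$ and takes at most $N+1$ values. Hence it has the same value $k$ at $\delta^{2i}$ and at $\delta^{2i+2}$ for some $0\leq i\leq N$. For $t=\delta^{2i+1}$ it follows that
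\begin{equation}\label{newton}
A_jt^j\leq\delta^{|j-k|}A_kt^k\quad\text{for all }j,\qquad A_kt^k\geq t^NC^{-N}\geq e^{-CN^2\log N}.
\end{equation}
Let $A_k$ be attained at $x_0$, and set
\[ r=t\psi(x_0),\qquad A=b_k(x_0)r^k=A_kt^k/\psi(x_0),\qquad M=AN^{-ak}. \]
Since $C^{-N}A_k\leq\psi(x_0)\leq1$, the numbers $r$ and $M$ obey the stated bounds.

Let $q(y)=p(x_0+ry)/A$, $\Omega'=(\Omega-x_0)/r$, and $T_j=D^jq/j!$. For $|y|\leq2L$ we have $\psi(x_0+ry)\geq(1-2L\delta)\psi(x_0)$. So \eqref{newton} gives
\begin{equation}\label{jets}
\|T_k(0)\|=1,\quad\|T_j(0)\|\leq\delta^{|j-k|},\quad\|T_j\|\leq2\delta^{|j-k|}\ \text{ on }\partial\Omega'\cap B_{2L}.
\end{equation}
In particular $|q(y)|\leq2|y|^N$ for $|y|\geq1$, which proves \eqref{s3}.

Choose a unit vector $e$ and the sign of $p$ so that $T_k(0)(e,\dots,e)=1$. Put
\[ c_j(y):=T_j(y)(e,\dots,e)=\sum_{i=0}^{N-j}\binom{j+i}{i}T_{j+i}(0)(e^j,y^i), \]
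where exponents indicate repeated arguments. The binomial coefficients are at most $N^i$, so $|c_k-1|\leq\frac14$ on $B_{2L}$. If $k=0$, this finishes the proof. Let $k\geq1$ from now on.

\emph{The boundary is almost flat at this scale.}
The linear form $T_k(0)(e^{k-1},\cdot)$ has norm at most one and equals one at $e$. It is therefore $y\mapsto e\cdot y$, and
\[ |c_{k-1}(y)-k\,e\cdot y|\leq\delta+\sum_{i\geq2}(2NL)^i\delta^{i-1}\leq\delta+8N^2L^2\delta\qquad\text{on }B_{2L}. \]
With \eqref{jets} we conclude that $|e\cdot y|\leq11N^2L^2\delta=1/L$ on $\partial\Omega'\cap B_{2L}$. The two caps $B_{2L}\cap\{\pm e\cdot y>1/L\}$ thus do not meet $\partial\Omega'$.

Since $\Omega$ is Lipschitz and $Lr\leq L\delta$ is small, both $\Omega'$ and its complement fill a fixed fraction of $B_{2L}$. The slab between the caps fills a fraction $O(L^{-2})$. So exactly one cap lies in $\Omega'$. Replacing $(e,p)$ by $(-e,(-1)^kp)$ if necessary, we may assume that it is the cap with $e\cdot y>1/L$.

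\emph{The sign of $q$.}
Let $y\in\Omega'\cap B_L$. The line $y+\R e$ passes through both caps. Hence $y=y'+\lambda e$ with $y'\in\partial\Omega'\cap B_{2L}$ and $-2/L\leq\lambda\leq2L$, and $q(y)=\sum_jc_j(y')\lambda^j$. For $2/L\leq\lambda\leq2L$, \eqref{jets} gives
\[ \sum_{j\neq k}|c_j(y')|\lambda^j\leq2\lambda^k\sum_{i\geq1}\big((\delta/\lambda)^i+(\delta\lambda)^i\big)\leq\tfrac14\lambda^k , \]
so $q(y)\geq\lambda^k/2$. For $|\lambda|\leq2/L$, the same estimate at $2/L$ gives
\[ |q(y)|\leq2(2/L)^k\leq4N^{-ak-1}. \]
This proves \eqref{s2}. If $\operatorname{dist}(y,\partial\Omega')\geq N^{-a}$, then $|\lambda|\geq N^{-a}>2/L$. Hence $\lambda\geq N^{-a}$, and \eqref{s1} follows.
\end{proof}

\begin{theorem}\label{th:poly}
For each $K\geq1$ there is a constant $C$ with the following property. Let $\gamma\in D(F)$, $N\geq2$, and let $p$ be a real polynomial of degree at most $N$. Then there is $f\in V_D$ with $\|f\|_{V_D}=1$ such that
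\[ \Big|\int_\Omega\mu\,p\,|\nabla u_{\gamma,f}|^2dx\Big|\geq e^{-CN^2\log N}\|p\|_\infty \]
for all measurable $\mu$ with $1\leq\mu\leq K$.
\end{theorem}
\begin{proof}
We may assume that $N$ is large and $\|p\|_\infty=1$. Take $x_0,r,M$ from Lemma~\ref{le:sign} and then $f,u$ from Lemma~\ref{le:loc}. The integral of $|\nabla u|^2$ over the set in \eqref{s1} is at least $\frac12$. Summing \eqref{s3} over dyadic shells gives
\[ \int_{\Omega\setminus B_{Lr}(x_0)}|p||\nabla u|^2\leq2MN^{aN}\sum_{2^{j+1}>L}2^{(j+1)N}4^{-Nj}\leq4M(4/N)^N . \]
With \eqref{s2} we obtain, for large $N$,
\[ \int_\Omega\mu p|\nabla u|^2\geq\frac M4-4KM\big(N^{-1}+(4/N)^N\big)\geq\frac M8 . \]
It remains to divide by $\|f\|_{V_D}^2\leq(N/r)^{2a}$.
\end{proof}

For analytic backgrounds we argue differently and write analytic functions as sums of products of gradients of solutions. This requires a suitable norm $|P|_*$ for complex homogeneous polynomials $P$ of degree $m$. A \emph{null form} is a function $z(x)=(e_1+ie_2)\cdot x$ with orthonormal $e_1,e_2\in\R^n$. Its powers are harmonic.

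For $n=2$, let $|P|_*$ be the sum of the moduli of the coefficients of $P$ in the variables $z=x_1+ix_2$ and $\bar z$. For $n\geq3$, let
\[ |P|_*:=\inf\Big\{\sum|c_i|\ \Big|\ P=\sum c_i\ell_i^m,\ \ \ell_i\text{ complex linear forms},\ \max_S|\ell_i|=1\Big\}. \]

\begin{lemma}\label{le:norm}
Let $P$ and $Q$ be homogeneous of degrees $m$ and $k$.
\begin{enumerate}
\item[(i)] $|PQ|_*\leq C(1+\min\{m,k\})^{1/2}|P|_*|Q|_*$ and $|\partial_jP|_*\leq m|P|_*$.
\item[(ii)] $\|P\|_{L^\infty(S)}\leq|P|_*\leq C(m+1)^C\|P\|_{L^2(S)}$.
\item[(iii)] There is a homogeneous $P'$ of degree $m+2$ with $\Delta P'=P$ and $|P'|_*\leq C|P|_*/(m+1)$.
\item[(iv)] If $n\geq3$, then $P=\sum c_\nu z_\nu^{a_\nu}\tilde z_\nu^{b_\nu}$ with null forms $z_\nu,\tilde z_\nu$ and $a_\nu+b_\nu=m$, where
\[ \sum|c_\nu|\leq2|P|_*,\qquad\sum\frac{|c_\nu|}{(1+\min\{a_\nu,b_\nu\})^{1/2}}\leq\frac{4|P|_*}{(m+1)^{1/2}} . \]
\end{enumerate}
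\end{lemma}
\begin{proof}
For $n=2$, (i) and (ii) are immediate, and in (iii) we use the rule
\begin{equation}\label{rule}
z^a\bar z^b\mapsto\frac{z^{a+1}\bar z^{b+1}}{4(a+1)(b+1)} .
\end{equation}
Let $n\geq3$. Except in (ii), it suffices to treat powers of linear forms $\ell,\tilde\ell$ whose maximal modulus on $S$ is one.

(i) The bound for $\partial_jP$ is clear. For $m,k\geq1$ put $t=k/(m+k)$. The $k$-th Fourier coefficient of $\vartheta\mapsto((1-t)\ell+te^{i\vartheta}\tilde\ell)^{m+k}$ has norm at most one. It equals $\binom{m+k}{k}(1-t)^mt^k\ell^m\tilde\ell^k$, and by Stirling's formula the numerical factor is at least $C^{-1}\min\{m,k\}^{-1/2}$.

(ii) The first inequality is clear. Let $H_l$ be the space of harmonic homogeneous polynomials of degree $l$. The spaces $|x|^{2b}H_l$ with $l+2b=m$ decompose the homogeneous polynomials of degree $m$ into inequivalent irreducible representations of $SO(n)$. Put $W=z^{l+b}\bar z^b$ and $Z=|x|^{2b}z^l$ with a null form $z$. For $P\in|x|^{2b}H_l$, Schur's lemma gives
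\[ \int_{SO(n)}(P,Z\circ O)_{L^2(S)}\,W\circ O\;dO=\frac{(W,Z)_{L^2(S)}}{\dim H_l}\,P . \]
Here $(W,Z)_{L^2(S)}\geq\int_S|x_1|^{2m}\geq C^{-1}(m+1)^{-n/2}$ and $\dim H_l\leq(m+1)^n$. By (i), $|W\circ O|_*\leq C(m+1)^{1/2}$. Summing over $l$ proves (ii).

(iii) The real and imaginary parts of the coefficient vector of $\ell$ lie in a plane. Hence $\ell=\alpha z+\beta\bar z$ with a null form $z$, and $|\alpha|+|\beta|=\max_S|\ell|=1$. Expand $\ell^m$ by the binomial theorem and apply \eqref{rule}. By (i), the right-hand side of \eqref{rule} has norm at most $C/(a+b+1)$.

(iv) We split $\ell$ into two null forms, as Calder\'on \cite{Ca} does for real frequencies. Let $e_3$ be a unit vector orthogonal to the plane in (iii), and put
\[ z_\pm=\ell\pm2i\sqrt{\alpha\beta}\;e_3\cdot x . \]
The coefficient vectors $\zeta$ of $z_\pm$ satisfy $\zeta\cdot\zeta=0$ and $|\zeta|^2=2(|\alpha|+|\beta|)^2=2$. So $z_\pm$ are null forms, and
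\[ \ell^m=2^{-m}\sum_a\binom ma z_+^az_-^{m-a}. \]
The claim follows from the Cauchy--Schwarz inequality and $2^{-m}\sum_a\binom ma\frac1{a+1}\leq\frac2{m+1}$.
\end{proof}

The next proof uses the usual reduction to a Schr\"odinger equation \cite{SU}, followed by two iterations of Volterra type. In the plane, the first of them is Vekua's construction of solutions \cite{Ve}.

\begin{theorem}\label{th:source}
Let $\Omega\subset B_1$, let the data be complete, and let $R>1$. Let $\gamma=e^\sigma\in D(F)$ with $\|\sigma\|_{X_R}\leq M$. Then, with $C$ depending on $R$ and $M$,
\[ \Big|\int_\Omega hg\,dx\Big|\leq C\|g\|_{X_R}\|F'[\gamma]h\|_Y\qquad\forall g\in X_R,\ h\in L^\infty(\Omega). \]
\end{theorem}
\begin{proof}
Fix $1<\rho<\rho_1<R$. For a homogeneous expansion $G=\sum G_m$, write $[G]_\rho=\sum\rho^m|G_m|_*$. This norm controls all derivatives of $G$ on compact subsets of $B_\rho$. Put $q=\gamma^{-1/2}\Delta\gamma^{1/2}$, so that
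\begin{equation}\label{liou}
\div\big(\gamma\nabla(\gamma^{-1/2}v)\big)=\gamma^{1/2}(\Delta-q)v .
\end{equation}
The norms $\sum t^m\|G_m\|_{L^\infty(S)}$ are submultiplicative. By Lemma~\ref{le:norm}(i) and (ii), it follows that $[\gamma^{\pm1/2}]_t$ and $[q]_t$ are bounded for every $t<R$. By (i) again, multiplication by these functions is bounded for $[\,.\,]_\rho$ and $[\,.\,]_{\rho_1}$.

\emph{Solutions.}
Let $v^{(0)}$ contain only degrees $\geq a$. Solve $\Delta v^{(i+1)}=qv^{(i)}$ degree by degree with Lemma~\ref{le:norm}(iii). Then $v^{(i)}$ contains only degrees $\geq a+2i$, and
\[ [v^{(i+1)}]_t\leq\frac{C}{a+2i+1}[v^{(i)}]_t,\qquad t\in\{\rho,\rho_1\}. \]
So $v=\sum v^{(i)}$ converges, and
\begin{equation}\label{volt}
(\Delta-q)v=\Delta v^{(0)},\qquad[v-v^{(0)}]_t\leq\frac{C}{a+1}[v^{(0)}]_t .
\end{equation}

Apply this to $z^a$ and $\tilde z^b$, where $z,\tilde z$ are null forms. We obtain solutions $v,\tilde v$ of $(\Delta-q)v=0$ with $[v]_\rho[\tilde v]_\rho\leq C\rho^{a+b}$. The part of $v-z^a$ of degree $a+k$ has norm at most $C\rho_1^{-k}/(a+1)$, and similarly for $\tilde v$. With $j=\min\{a,b\}$, Lemma~\ref{le:norm}(i) gives
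\begin{equation}\label{prod}
[v\tilde v-z^a\tilde z^b]_\rho\leq C\rho^{a+b}\sum_{k,l\geq0}\frac{(1+j+k+l)^{1/2}}{1+j}\Big(\frac{\rho}{\rho_1}\Big)^{k+l}\leq\frac{C\rho^{a+b}}{(1+j)^{1/2}} .
\end{equation}
This error contains only degrees $\geq a+b+2$. If $n=2$ and $\tilde z=\bar z$, then by \eqref{rule} it is divisible by $z^{a+1}\bar z^{b+1}$.

\emph{Products of solutions.}
Let $[G]_\rho<\infty$ and $G^{(0)}=G$. Given $G^{(i)}$, expand it into terms $c\,z^a\tilde z^b$, using Lemma~\ref{le:norm}(iv) if $n\geq3$ and the monomials $z^a\bar z^b$ if $n=2$. Subtract the corresponding terms $c\,v\tilde v$ and call the rest $G^{(i+1)}$.

By induction, $G^{(i)}$ contains only degrees $\geq2i$, and for $n=2$ it is divisible by $(z\bar z)^i$. In both cases \eqref{prod} yields
\[ [G^{(i+1)}]_\rho\leq C(i+1)^{-1/2}[G^{(i)}]_\rho . \]
Since $\sum C^i/\sqrt{i!}<\infty$, we arrive at
\[ G=\sum_\nu c_\nu v_\nu\tilde v_\nu,\qquad\sum_\nu|c_\nu|[v_\nu]_\rho[\tilde v_\nu]_\rho\leq C[G]_\rho . \]

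\emph{Products of gradients.}
By Lemma~\ref{le:norm}(ii), (iii) and \eqref{volt}, there is $W$ with $(\Delta-q)W=2\gamma^{1/2}g$ and $[W]_\rho\leq C\|g\|_{X_R}$. Expand $G=\gamma^{1/2}W$ as above, and put $u_\nu=\gamma^{-1/2}v_\nu$ and $\tilde u_\nu=\gamma^{-1/2}\tilde v_\nu$. By \eqref{liou}, these solve the conductivity equation in $B_\rho$, and
\[ 2\gamma\sum_\nu c_\nu\nabla u_\nu\cdot\nabla\tilde u_\nu=\div\Big(\gamma\nabla\sum_\nu c_\nu u_\nu\tilde u_\nu\Big)=\div\big(\gamma\nabla(\gamma^{-1/2}W)\big)=2\gamma g . \]
Hence $\int_\Omega hg=\sum c_\nu\langle(F'[\gamma]h)u_\nu,\tilde u_\nu\rangle$, with the pairing extended bilinearly to complex traces. Since the data are complete and $\overline\Omega\subset B_\rho$, we have $\|u_\nu\|_{V_D}\leq C[v_\nu]_\rho$, and likewise for $\tilde u_\nu$. This proves the theorem.
\end{proof}

\section{Tangential cone conditions}
We first record that the criterion \eqref{crit} loses only a constant for interior perturbations.

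\begin{corollary}\label{co:nec}
In the situation of Theorem~\ref{th:two}, if the pair $\gamma,\gd$ satisfies \eqref{stc} with $\eta<1$, then \eqref{crit} holds with $\theta=C\eta/(1-\eta)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{th:two}, $\|F'[\gd](h^2)\|_Y\leq C\eta\|F(\gamma)-F(\gd)\|_Y$. By the triangle inequality, $(1-\eta)\|F(\gamma)-F(\gd)\|_Y\leq\|F'[\gd]h\|_Y$.
\end{proof}

We now come to the main result.

\begin{theorem}\label{th:rough}
Let $K\geq1$ and $0<\epsilon\leq1$. There is a constant $C$ such that the following holds for all $\gamma,\gd\in D(F)$ with
\[ \gamma-\gd=\mu g,\qquad g\in X_\infty,\qquad\mu\text{ measurable},\quad1\leq\mu\leq K . \]
We have the stability estimate
\begin{equation}\label{hoelder}
\|g\|_\infty^{1+\epsilon}\leq C\|g\|_{X_\infty}^{\epsilon}\|F(\gamma)-F(\gd)\|_Y ,
\end{equation}
and the pair satisfies \eqref{stc} with $\eta=C\|g\|_{X_\infty}^\epsilon\|g\|_\infty^{1-\epsilon}$.
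\end{theorem}
\begin{proof}
Let $g\neq0$, $h=\mu g$, and $A=F(\gamma)-F(\gd)$. By \eqref{rem},
\[ F'[\gd]\big(h\gd/\gamma\big)\low A\low F'[\gd]h . \]
For each $f$ we therefore have $\langle Af,f\rangle=\int_\Omega\tilde\mu g|\nabla u_{\gd,f}|^2$, where $\tilde\mu$ is a convex combination of $\mu$ and $\mu\gd/\gamma$. In particular $\ai/\aii\leq\tilde\mu\leq K\aii/\ai$.

Let $p_N$ be the Taylor polynomial of $g$ of degree $N\geq2$. Take $f$ from Theorem~\ref{th:poly}, applied to $\gd$, $p_N$, and $K(\aii/\ai)^2$. Since this $f$ does not depend on the multiplier, we get
\[ \|p_N\|_\infty\leq\kappa_N\big(\|A\|_Y+\|g-p_N\|_\infty\big),\qquad\kappa_N=e^{C_1N^2\log N}, \]
for some constant $C_1>0$. Put $\lambda=4/\epsilon$. The weights of $X_\infty$ give $\|g-p_N\|_\infty\leq C\kappa_N^{-\lambda-1}\|g\|_{X_\infty}$, and hence
\[ \|g\|_\infty\leq\kappa_N\|A\|_Y+C_2\kappa_N^{-\lambda}\|g\|_{X_\infty}\qquad\forall N\geq2 . \]
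Take the least $N\geq2$ for which the last term is at most $\frac12\|g\|_\infty$. Then
\[ \kappa_N\leq C\big(\|g\|_{X_\infty}/\|g\|_\infty\big)^\epsilon . \]
For $N\geq3$ this follows from minimality and $\kappa_N\leq\kappa_{N-1}^4$, and for $N=2$ from $\|g\|_\infty\leq C\|g\|_{X_\infty}$. This proves \eqref{hoelder}. By \eqref{rem} we have $\BB(\gamma,\gd)\leq C\|g\|_\infty^2$, and \eqref{stc} follows.
\end{proof}

For analytic backgrounds a finite radius of convergence is enough.

\begin{theorem}\label{th:an}
Let $\Omega\subset B_1$, let the data be complete, and let $R>1$. Let $\gamma,\gd\in D(F)$ with $\gd=e^\sigma$ and $\|\sigma\|_{X_R}\leq M$. Assume that for some $g\in X_R$ one of the following holds:
\begin{enumerate}
\item[(a)] $\gamma=\gd+g$;
\item[(b)] $\gamma(x)$ lies between $\gd(x)$ and $\gd(x)+g(x)$ for almost every $x$, and $\gamma=\gd$ outside a set $D$ that satisfies \eqref{grad}.
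\end{enumerate}
Then \eqref{crit} holds with $\theta=C\|g\|_{X_R}$. In particular, if $\|g\|_{X_R}\leq c$, the pair satisfies \eqref{stc} with $\eta=C\|g\|_{X_R}$. The constants $c,C>0$ depend on $R$ and $M$, and in case (b) on $C_D$.
\end{theorem}
\begin{proof}
Let $h=\gamma-\gd$. In case (b) we have $h^2\leq hg$. So \eqref{l1} and Theorem~\ref{th:source} give
\[ \|F'[\gd](h^2)\|_Y\leq C\int_\Omega hg\,dx\leq C\|g\|_{X_R}\|F'[\gd]h\|_Y . \]

In case (a) it suffices to prove
\begin{equation}\label{half}
\|g\|_\infty^2\leq C\|g\|_{X_R}\|F'[\gd]g\|_Y ,
\end{equation}
and by homogeneity we may take $\|g\|_{X_R}=1$. Fix $1<R_1<R_2<\rho<R$. By the definition of $|.|_*$, the function $g$ extends holomorphically to $\{x+iy\,|\,|x|+|y|<\rho\}$ and is bounded there by $[g]_\rho\leq C$.

Apply the two-constants theorem on the complexified lines through the center of a ball in $\Omega$. This gives $\sup_{B_1}|g|\leq C\|g\|_\infty^{\kappa'}$ for some $\kappa'>0$ independent of $g$. Apply it again to $t\mapsto\sum t^mg_m(e)$, $e\in S$, on the disc $|t|<\rho$ slit along $[-1,1]$. This bounds these functions by $C\|g\|_\infty^\kappa$ on $|t|=R_2$, with some $\kappa>0$. Cauchy's estimate then yields $\|g\|_{X_{R_1}}\leq C\|g\|_\infty^\kappa$.

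Each Sobolev norm of $g$ on $\Omega$ is bounded. The Gagliardo--Nirenberg inequality and Theorem~\ref{th:source} with radius $R_1$ therefore give
\[ \|g\|_\infty^{2+\kappa}\leq C\|g\|_2^2\leq C\|g\|_\infty^\kappa\|F'[\gd]g\|_Y , \]
which is \eqref{half}. The statement on \eqref{stc} follows from Lemma~\ref{le:rem}.
\end{proof}

The constants in both theorems are uniform in the background. This gives the cone condition in the form required by the convergence theory.

\begin{corollary}\label{co:land}
Let $\ai<\operatorname{ess\,inf}\gamma_0$ and $\operatorname{ess\,sup}\gamma_0<\aii$. Let either $X=X_\infty$, or $X=X_R$ with $R>1$, $\Omega\subset B_1$, complete data, and $\log\gamma_0\in X_R$. Then for every $\eta>0$ there is a ball around $\gamma_0$ in $\gamma_0+X$ on which $F$ is injective and all pairs satisfy \eqref{stc}.

If $Y$ carries the Hilbert--Schmidt norm and $\|\gd-\gamma_0\|_X$ is small, then the Landweber iteration in $X$, started at $\gamma_0$ with a small fixed step size and data $F(\gd)$, converges to $\gd$ in the norm of $X$. For noisy data, the iterates stopped by the discrepancy principle converge to $\gd$ as the noise level tends to zero.
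\end{corollary}
\begin{proof}
For $X_\infty$, use Theorem~\ref{th:rough}. For $X_R$, fix $1<\rho<R$ and let $\|g\|_{X_R}$ be small. Then $\log(\gamma_0+g)=\log\gamma_0+\log(1+g/\gamma_0)$ is bounded in the Banach algebra with norm $\sum\rho^m\|G_m\|_{L^\infty(S)}$, and hence in $X_\rho$. So Theorem~\ref{th:an}(a) applies with radius $\rho$ to all pairs. If two conductivities in the ball have the same data, the derivative annihilates their difference by \eqref{stc}, and they coincide by \eqref{half}.

The rest is the convergence theorem of \cite{HNS}; see also \cite[Chapter 2]{KNS}. It requires a continuous and bounded derivative and \eqref{stc} with $\eta<\frac12$ on a ball around the initial guess, a solution in the ball of half the radius, and a discrepancy parameter larger than $2(1+\eta)/(1-2\eta)$.
\end{proof}

The last theorem shows that Theorem~\ref{th:an}(b) is false for every $R<1$, and that no $X_R$ can replace $X_\infty$ in Theorem~\ref{th:rough}.

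\begin{theorem}\label{th:sharp}
Let $\Omega=B_1$. In each of the following cases there are $g_\nu\to0$ in $X_R$ such that, for every $\eta<1$ and all large $\nu$, condition \eqref{stc} fails for $x=1$, $\tilde x=1+h_\nu$. If $Y$ carries the Hilbert--Schmidt norm, \eqref{wtc} fails as well.
\begin{enumerate}
\item[(a)] $R<1$, $D\Subset B_R$ is any nonempty open set, and $h_\nu=\chi_Dg_\nu$, with $\chi_D$ the characteristic function of $D$.
\item[(b)] $n=2$, $R>1$, $h_\nu=g_\nu$, and the data in $V_D$ are supported in an arc that is sufficiently short in terms of $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
It suffices to achieve
\begin{equation}\label{goal}
\|F'[1]h_\nu\|_Y\big/\|B(1,1+h_\nu)\|_Y\to0 .
\end{equation}
Then $F'[1]h_\nu$ is negligible compared with $F(1+h_\nu)-F(1)$, and the best constants in \eqref{stc} and \eqref{wtc} tend to one.

(a) Let $(u_i)$ be a basis of the harmonic functions modulo constants that consists of homogeneous polynomials, of degrees $l_i$, with orthonormal gradients. We have
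\[ \|\nabla u_i\cdot\nabla u_j\|_{X_R}\leq C(l_il_j)^CR^{l_i+l_j}, \]
which is square summable since $R<1$. So $Ey=\sum y_{ij}\nabla u_i\cdot\nabla u_j$ defines a compact operator $E:\ell^2\to X_R$.

Let $T:L^2(D)\to\ell^2$ be the adjoint of $y\mapsto(Ey)|_D$. It is compact and of infinite rank, and $\|F'[1]h\|_Y\leq C\|Th\|_{\ell^2}$ for $h$ supported in $D$. Take orthonormal $y_\nu$ with $TT^*y_\nu=s_\nu^2y_\nu$ and $s_\nu>0$. By compactness, $\epsilon_\nu:=\|Ey_\nu\|_{X_R}\to0$. Then $g_\nu=\epsilon_\nu^{-1/2}Ey_\nu\to0$ in $X_R$, and
\[ \|h_\nu\|_2^2=s_\nu^2/\epsilon_\nu,\qquad\|Th_\nu\|_{\ell^2}=s_\nu^2/\epsilon_\nu^{1/2}. \]
Theorem~\ref{th:two} now gives \eqref{goal}.

(b) Let $z=x_1+ix_2$. After a rotation, the arc lies in $|z-1|\leq\delta\leq\frac14$. Put
\[ p_\nu=|z-1|^{2\nu+4}\operatorname{Re}z^{\nu+1},\qquad t_\nu=(1+R)^{-4\nu},\qquad g_\nu=t_\nu p_\nu . \]
Then $\|g_\nu\|_{X_R}\leq t_\nu(1+R)^{3\nu+5}\to0$.

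Let $f$ be supported in the arc with $\|f\|_{H^{1/2}}\leq1$, and let $\varphi=2\partial_zu_{1,f}$. Schwarz's formula $\varphi(z)=\frac1\pi\int\zeta(\zeta-z)^{-2}f(\zeta)|d\zeta|$ gives
\[ \varphi(z)=\sum_{j\geq0}c_j(z-1)^{-j-2}\quad\text{for }|z-1|\geq4\delta,\qquad|c_j|\leq C(2\delta)^j . \]
Put $\Psi=(z-1)^{\nu+2}\varphi$ and $P=\sum_{j\leq\nu}c_j(z-1)^{\nu-j}$. We sum the tail of the series where $|z-1|\geq4\delta$, and we estimate $\Psi$ and $P$ separately elsewhere. This gives $\|\Psi-P\|_2\leq C(4\delta)^\nu$. Also $\|\Psi\|_2\leq C2^\nu$. Since $|P|^2$ has angular frequencies at most $\nu$,
\[ |\langle(F'[1]p_\nu)f,f\rangle|=\Big|\int_\Omega\big(|\Psi|^2-|P|^2\big)\operatorname{Re}z^{\nu+1}dx\Big|\leq C(8\delta)^\nu . \]
Hence $\|F'[1]g_\nu\|_Y\leq Ct_\nu(8\delta)^\nu$.

Now use \eqref{nec} with $\chi=1$ on $B_{1/2}$ and $\xi=\max\{\frac14-|x|^2,0\}\nabla p_\nu$, and integrate by parts. Since $\|\nabla p_\nu\|_\infty\geq1$, the comparison of norms of polynomials gives
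\[ \|B(1,1+g_\nu)\|_Y\geq c\,t_\nu^2C_3^{-\nu}, \]
where $c>0$ does not depend on $\nu$ and $C_3$ is an absolute constant. So \eqref{goal} holds if $8\delta C_3(1+R)^4<1$.
\end{proof}

\begin{remark}\rm
In Corollary~\ref{co:land} the adjoint in the Landweber step is taken in $X$, so the corollary concerns a strongly smoothed iteration. It says nothing about the iteration in $L^2$ or in Sobolev spaces. We have not decided the endpoint $R=1$ in Theorem~\ref{th:an}(b). Nor do we claim that the weights of $X_\infty$ are optimal. The proof of Theorem~\ref{th:rough} works for any weights $w_m$ with $\log w_m/(m^2\log m)\to\infty$, while Theorem~\ref{th:sharp}(b) excludes $w_m=R^m$ as a choice for all boundary patches at once. It remains open whether a finite $R$, depending on the patch and on $\aii/\ai$, suffices for all measurable backgrounds.
\end{remark}

\end{document}
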